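\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Pol{{\cal P}}
\def\V{{\cal V}}
\def\T{{\cal T}}
\def\be{{\bf e}}
\def\bb{{\bf b}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf UNIQUENESS OF PARTIAL WAVES IN UNTAGGED}
\centerline{\bf TWO-PHOTON PRODUCTION OF VECTOR MESON PAIRS}
\bigskip

\begin{quote}
The decay angular distribution in $\gamma\gamma\to V_1V_2$, where $V_1$ and $V_2$ are different neutral vector mesons such as $J/\psi$ and $\rho^0$, is shown to determine the complete partial-wave content of the reaction. No tagging or photon polarization is needed. The result holds for every even upper limit on the spin, for all amplitudes outside a set of measure zero. The only ambiguities are a phase and a complex conjugation in each of three non-interfering classes of waves. In particular, spin, parity, and two-photon helicity can be separated when resonances and continuum overlap. For S and P waves, explicit moments give the helicity-two and odd-parity cross sections without exception. An example shows that no such moments exist once D waves are admitted.
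\end{quote}

\noindent
PACS Categories: 11.80.Et, 13.66.Bc, 13.88.+e
\bigskip

\centerline{\bf I. INTRODUCTION}
\bigskip

Any explanation of the threshold enhancements in $\gamma\gamma\to V_1V_2$ depends on their spin $J$, parity $P$, and two-photon helicity $J_z$. Rosner \cite{R1} proposed $\gamma\gamma\to J/\psi\rho^0$ as a testing ground and showed that its $\ell^+\ell^-\pi^+\pi^-$ distribution separates an S-wave $0^+$ state from a P-wave $0^-$ state. He expected $J_z=0$ and $J_z=\pm2$ to be indistinguishable for unlike, transversely polarized mesons. A sequel \cite{R2} treated general spinless couplings and an S-wave $2^+$ state in both helicities. For a single resonance of any spin, the distributions and spin-parity tests are by now well developed \cite{CNT,Gao,MAM}.

Real samples contain several waves at once \cite{ARGUS}, and their interpretation can be uncertain. Belle's $\gamma\gamma\to\omega\phi$ data are described by $0^+$, by $2^+$, or by a mixture \cite{Belle}. The $0^+$ assignment of $X(3915)\to J/\psi\,\omega$ \cite{BaBar} was reopened by dropping the assumption of helicity-two dominance \cite{ZXZ}. One would like to know whether unlimited untagged data could settle such questions.

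There are reasons to doubt it. The rate is an incoherent sum over four photon states, and the decays reveal no vector polarization \cite{KCT}. At a given production angle one measures 20 numbers, while the amplitudes contain 36. Even for $\gamma\gamma\to\pi\pi$ with $J\le2$, three Legendre coefficients face four unknowns. The ambiguities of truncated partial-wave analyses have been studied for two spinless mesons \cite{Barrelet,Smith,Amb}, where linear photon polarization helps to remove them. That polarization has also been proposed as a tool in two-photon collisions \cite{Azi}. I know of no uniqueness result for a general superposition of waves in unpolarized $\gamma\gamma\to V_1V_2$. Here I prove one, for arbitrarily high spin.

Section II describes the amplitudes and states the result. Its proof occupies Section III. In Section IV I give moments for $J/\psi\rho^0$ near threshold and show why the hypotheses are needed. Section V summarizes.
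\bigskip

\centerline{\bf II. AMPLITUDES FOR $\gamma\gamma\to V_1V_2$}
\bigskip

Fix the two-photon energy and the meson masses. In the center-of-mass frame let $V_1$ move along $z$ and let the beam lie along $(s,0,c)$, with
\[
s=\sin\Theta,\qquad c=\cos\Theta,\qquad w=s^2 .
\]
The meson rest frames are reached by boosts along $z$. In these frames let the unit vectors $u$ and $v$ analyze the decays of $V_1$ and $V_2$. For $\rho\to\pi\pi$ or $\phi\to K\bar K$ the analyzer is a meson direction, and for $\omega\to3\pi$ it is the normal to the decay plane. For $J/\psi\to\ell^+\ell^-$ one replaces $u_iu_j$ by $(\delta_{ij}-\ell_i\ell_j)/2$, where $\ell$ is the lepton direction. This replacement is invertible, so it loses no information.

With photon polarizations $\epsilon_1=(c,0,-s)$ and $\epsilon_2=(0,1,0)$, denote the amplitudes for the four initial states by
\[
a:\ \epsilon_1\epsilon_1+\epsilon_2\epsilon_2,\quad
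b:\ \epsilon_1\epsilon_2-\epsilon_2\epsilon_1,\quad
g:\ \epsilon_1\epsilon_1-\epsilon_2\epsilon_2,\quad
h:\ \epsilon_1\epsilon_2+\epsilon_2\epsilon_1 .
\]
Each is a $3\times3$ matrix in the Cartesian meson polarizations. With a suitable normalization,
\begin{equation}
\frac{d\sigma}{d\cos\Theta\,d\Omega_u\,d\Omega_v}=\frac{9}{32\pi^2}\,I,\qquad
I=\sum_{M=a,b,g,h}|M_{ij}u_iv_j|^2 .
\end{equation}
Reflection in the production plane leaves $a$ and $g$ with only the components $xx,zz,xz,zx,yy$, and leaves $b$ and $h$ with only $xy,yx,zy,yz$. Under $\Theta\to\Theta+\pi$, which exchanges the photons, $a,b,g$ are even and $h$ is odd. The allowed waves \cite{Yang} fall into the three classes of Table \ref{tab}.

\begin{table}[h]
\caption{Classes of waves and numbers of complex amplitudes ($K\ge1$).\label{tab}}
\begin{center}
\begin{tabular}{lcccc}\hline\hline
Class & $J_z$ & $J^P$ & $J\le2$ & $J\le2K$\\ \hline
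$a$ & 0 & $0^+,2^+,4^+,\ldots$ & 7 & $5K+2$\\
$b$ & 0 & $0^-,2^-,4^-,\ldots$ & 5 & $4K+1$\\
$(g,h)$ & $\pm2$ & $2^+,3^+,4^+,\ldots$ & 5 & $9K-4$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Let $\lambda$ be the total meson spin along $z$. In the helicity expansion \cite{JW}, $a$ and $b$ are sums of $d^J_{0\lambda}(\Theta)$ with $J$ even. The combination $g+ih$ is a sum of $d^J_{2\lambda}(\Theta)$, which equals $s^{2-\lambda}(1+c)^\lambda$ times a polynomial of degree $J-2$ in $c$. Let $\Pol_n$ denote the polynomials in $w$ of degree at most $n$. The general amplitudes with $J\le2K$ are then
\begin{align}
&a_{zz},\ a_{xx}+a_{yy},\ b_{xy}-b_{yx}\in\Pol_K,\qquad
a_{xz},\ a_{zx},\ b_{zy},\ b_{yz}\in sc\,\Pol_{K-1},\nonumber\\
&a_{xx}-a_{yy},\ b_{xy}+b_{yx},\ g_{zz}\in w\,\Pol_{K-1},\nonumber\\
&(g_{xx}+g_{yy})+(h_{xy}-h_{yx})=s^2f_0(c),\label{amps}\\
&g_{xz}+h_{yz}=s(1+c)f_1(c),\qquad g_{zx}+h_{zy}=s(1+c)\tilde f_1(c),\nonumber\\
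&(g_{xx}-g_{yy})+(h_{xy}+h_{yx})=(1+c)^2f_2(c).\nonumber
\end{align}
The $f$'s are arbitrary complex polynomials of degree at most $2K-2$. In the last three lines the $g$ and $h$ terms are separated by their behavior under $\Theta\to\Theta+\pi$.

The distribution $I$ is unchanged if any one class is multiplied by a constant phase or is complex conjugated. I call these ambiguities {\it trivial}. They preserve every partial cross section and the cosine of every relative phase within a class. A statement holds for {\it generic} amplitudes if it holds outside the zero set of some nonzero polynomial in their real and imaginary parts. Such a set has measure zero.
\medskip

\noindent{\bf Theorem.} {\it Let $K\ge0$. For generic amplitudes with $J\le2K$, any finite sum of partial waves that gives the same distribution $I(\Theta,u,v)$ differs from them only by trivial ambiguities.}
\medskip

The competing solution need not be generic, and its highest spin is not restricted. For $K=0$,
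\[
I=|a_{zz}u_zv_z+a_{xx}(u_xv_x+u_yv_y)|^2+|b_{xy}|^2(u_xv_y-u_yv_x)^2 .
\]
This contains the two cases of Ref.\ \cite{R1}, and its four bilinears can be read off directly.

To treat $K\ge1$, regard each complex number as a pair of real ones and form the real four-component rows
\begin{align*}
E_1&=(a_{xx},g_{xx}), & E_2&=(a_{zz},g_{zz}),\\
E_3&=(a_{xz},g_{xz})/sc, & E_4&=(a_{zx},g_{zx})/sc,\\
B_1&=(b_{xy},ch_{xy}), & B_2&=(b_{yx},ch_{yx}),\\
B_3&=(b_{zy},ch_{zy})/sc, & B_4&=(b_{yz},ch_{yz})/sc,
\end{align*}
together with $Y=(a_{yy},g_{yy})$. Superscripts $(0)$ and $(2)$ will denote the first and second halves of a row. The rows $E_i$ and $B_i$ form $4\times4$ matrices $E$ and $B$. Their columns $\be_k$ and $\bb_k$ lie in
\[
\V=\Pol_K\oplus\Pol_K\oplus\Pol_{K-1}\oplus\Pol_{K-1},\qquad\dim\V=4K+2 .
\]
Equation (\ref{amps}) has the following consequences.
\begin{itemize}
\item $\be_1,\be_2$ are arbitrary in $\V$.
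\item $\be_3,\be_4$ are arbitrary in the hyperplane $\V_E=\{\xi:\xi_2(0)=0\}$.
\item $\bb_1,\bb_2$ are arbitrary in the hyperplane $\V_B=\{\beta:\beta_1(0)+\beta_2(0)=0\}$, and are independent of all other amplitudes.
\item $B_1^{(2)}$ and $B_2^{(2)}$ are divisible by $1-w$.
\end{itemize}
At $w=0$ it also gives, with $\Sigma={\rm diag}(1,1,-1,-1)$,
\begin{equation}\label{fwd}
Y=E_1\Sigma,\quad E_2^{(2)}=0,\quad B_1^{(2)}=B_2^{(2)}=E_1^{(2)},\quad
B_3^{(2)}=E_4^{(2)},\quad B_4^{(2)}=E_3^{(2)} .
\end{equation}

Define
\[
G_{ij}=B_i^{(0)}\cdot B_j^{(0)}+\frac{B_i^{(2)}\cdot B_j^{(2)}}{1-w}.
\]
Expanding $I$ in monomials of $u$ and $v$ shows that the data consist of the following 20 functions of $w$:
\begin{itemize}
\item[(i)] all $E_i\cdot E_j$, except that $E_1\cdot E_2$ and $E_3\cdot E_4$ appear only in the sum $E_1\cdot E_2+w(1-w)E_3\cdot E_4$;
\item[(ii)] $Y\cdot Y$;
\item[(iii)] $G_{ij}$ for $i,j\in\{1,3\}$ and for $i,j\in\{2,4\}$;
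\item[(iv)] $Y\cdot E_1+G_{12}$, \ $Y\cdot E_2+w(1-w)G_{34}$, \ $Y\cdot E_3+G_{14}$, \ $Y\cdot E_4+G_{23}$.
\end{itemize}
\bigskip

\centerline{\bf III. UNIQUENESS OF THE PARTIAL WAVES}
\bigskip

Let $x$ be a generic set of amplitudes and let $x'$ be another finite set with the same data. Primes refer to $x'$. The argument first recovers $E$ up to a constant rotation, then the odd-parity amplitudes, and finally the division between the two helicities.

In genericity arguments the real and imaginary parts are treated as independent complex variables, and dot products are bilinear. A hat denotes a leading coefficient: that of $w^K$ in rows 1 and 2 and in variations of $Y$, and that of $w^{K-1}$ in rows 3 and 4.
\medskip

\noindent{\bf A. Preliminaries}
\medskip

{\it The highest spin.} The measured functions $E_i\cdot E_i$ and $Y\cdot Y$ are sums of squares of real polynomials, so their leading terms cannot cancel. The same is true of $(1-w)G_{ii}=(1-w)|B_i^{(0)}|^2+|B_i^{(2)}|^2$, whose two terms have odd and even degree respectively. Thus $x'$ obeys the same degree bounds as $x$, and so has $J\le2K$. This completes the case $K=0$. From now on $K\ge1$.

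{\it Matching of variations.} The data are the image of $x$ under a polynomial map. Let $Z$ be the Zariski closure of its complex image. For generic $x$ the data form a smooth point of $Z$, and the differential at $x$ maps onto the tangent space there. The differential at $x'$ maps into the same tangent space. Hence:
\begin{quote}
(M) Every first-order change of the data produced by varying $x'$ is also produced by some complex variation of $x$.
\end{quote}
This device is due to Connelly \cite{Connelly}, who used it for the rigidity of frameworks. Uniqueness of sums of squares of unconstrained forms has been studied in Ref.\ \cite{OT}.

{\it Zeros of the determinants.} Let $N$ be $E$ or $B$. I claim that $\det N$ has $4K-2$ simple zeros, none at $w=0$ or $1$. In particular $\hat N$ is invertible.

By Eq.\ (\ref{amps}), the value of either of the last two columns at a given $w\neq1$ ranges over a space of dimension at least three. The same holds for its leading coefficient. Linear dependence of these two columns therefore has codimension at least two, and generically it occurs for no such $w$. At the single point $w=1$ the dimension is at least two, which suffices.

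Now fix the last two columns. At any $w\neq0$, and in the leading coefficient, the first two columns take arbitrary values. Modulo the last two, they form an arbitrary $2\times2$ matrix. Singular $2\times2$ matrices form an irreducible hypersurface, smooth except at the origin. It follows that
\begin{equation}\label{inc}
\{(\mbox{first two columns},\,w):\ w\neq0,\ \det N(w)=0\}
\end{equation}
is irreducible, and Sard's theorem shows that the zeros are generically simple. The same freedom gives $\det\hat N\ne0$, $\det N(1)\neq0$, and $\det E(0)\ne0$. Finally, $\bb_1(0)$ and $\bb_2(0)$ are arbitrary in a hyperplane that does not contain $\bb_3(0)$, so $\det B(0)\neq0$. This proves the claim.

{\it Interpolation.} Let $w_j$ be the zeros of $\det N$ and let $\kappa^j$ be the corresponding left null vectors. For $\xi\in\V$ put
\[
[\xi]_j=\kappa^j\cdot\xi(w_j).
\]
If all $[\xi]_j$ vanish, then $N^{-1}\xi$ has no poles and is bounded at infinity, so it is constant. Counting dimensions, we obtain:
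\begin{quote}
(I) The numbers $[\xi]_j$ all vanish if and only if $\xi$ is a constant combination of the columns of $N$. They can be prescribed arbitrarily.
\end{quote}
They can still be prescribed when $\xi$ is confined to $\V_E$ (for $N=E$) or to $\V_B$ (for $N=B$), because each hyperplane fails to contain one of the columns.
\medskip

\noindent{\bf B. Polarizations in the production plane}
\medskip

Take $N=E$. Let $\Gamma$ be the symmetric matrix with $\Gamma_{34}=1$, $\Gamma_{12}=-w(1-w)$, and no other independent entries. The data (i) fix $EE^T$ up to a term $q(w)\Gamma$ with $q\in\Pol_{2K-2}$.

At each $w\neq0,1$ the matrix $E(w)$ is arbitrary. Having a left null vector with $\kappa\Gamma\kappa^T=0$ is then a condition of codimension two. Generically, therefore, $\kappa^j\Gamma\kappa^{jT}\ne0$ at every zero.

Vary one column $\be'_k$ by $\xi$, making any accompanying changes in $Y'$ and $B'$ that Eq.\ (\ref{amps}) requires. By (M),
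\[
\be'_k\xi^T+\xi\be_k'^T-\delta E\,E^T-E\,\delta E^T=q\,\Gamma .
\]
Contraction with $\kappa^j$ on both sides gives
\[
2[\be'_k]_j[\xi]_j=q(w_j)\,\kappa^j\Gamma\kappa^{jT}.
\]
Choose $\xi$ with $[\xi]_j=1$ at one zero and $[\xi]_j=0$ at the others. Then $q$ has $4K-3>2K-2$ zeros, so $q=0$ and $[\be'_k]_j=0$ at the chosen zero. This holds for every $j$ and $k$. By (I), $E'=EO$ with $O$ constant.

Equality of the data (i) now reads $E(OO^T-1)E^T=q\Gamma$. Contraction with the $\kappa^j$ again gives $q=0$. Thus
\begin{equation}\label{EO}
E'=EO,\qquad OO^T=1 .
\end{equation}

We also need the first-order form of this result. If a variation of $x$ leaves (i) unchanged, then $\delta E\,E^T+E\,\delta E^T=q\Gamma$, and once more $q=0$. Hence $E^{-1}\delta E$ is antisymmetric. Its residues at the $w_j$ have rank at most one, and an antisymmetric matrix of rank at most one vanishes. It is also bounded at infinity, so
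\begin{equation}\label{Om}
\delta E=E\Omega,\qquad \Omega=-\Omega^T\ \mbox{constant}.
\end{equation}

\noindent{\bf C. The odd-parity amplitudes}
\medskip

Now take $N=B$. Vary $\bb'_k$, with $k=1$ or $2$, by $\beta\in\V_B$, and change nothing else. The matching variation of $x$ leaves (i) and (ii) unchanged. It therefore obeys Eq.\ (\ref{Om}), and the row $\eta=\delta Y-Y\Omega$ satisfies
\[
Y\cdot\eta=0,\qquad\delta(Y\cdot E_i)=\eta\cdot E_i .
\]

Let $R$ be the upper right $2\times2$ block of $\Omega$. Preserving $E_2^{(2)}(0)=0$ requires $E_2^{(0)}(0)R=0$. Thus $R=m^Tr$, where $m$ is a fixed row orthogonal to $E_2^{(0)}(0)$ and $r$ has two components. By Eq.\ (\ref{fwd}), $\eta(0)=E_1(0)(\Omega\Sigma-\Sigma\Omega)$, which is a linear function of $r$ alone. Let $\T$ be the space of all $\eta\in\Pol_K^4$ with $Y\cdot\eta=0$ and with $\eta(0)$ of this form. It does not depend on $b$.

The matching of (iii) and (iv) says that the symmetric matrix
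\[
\Delta=\bb'_k\beta^T+\beta\bb_k'^T-\delta G
\]
has only the independent entries
\[
\Delta_{12}=\eta\cdot E_1,\quad\Delta_{34}=\frac{\eta\cdot E_2}{w(1-w)},\quad
\Delta_{14}=\eta\cdot E_3,\quad\Delta_{23}=\eta\cdot E_4 .
\]
Contraction with $\kappa=\kappa^j$ at $w=w_j$ removes $\delta G$ and leaves
\begin{equation}\label{phi}
[\bb'_k]_j[\beta]_j=\varphi_j(\eta)\equiv\eta\cdot\left(\kappa_1\kappa_2E_1+\frac{\kappa_3\kappa_4E_2}{w(1-w)}+\kappa_1\kappa_4E_3+\kappa_2\kappa_3E_4\right).
\end{equation}

Let $U$ be the intersection of $\V_B$ with the span of the columns of $B$. It is spanned by $\bb_1$, $\bb_2$, and one combination $\beta^*$ of $\bb_3$ and $\bb_4$. I shall show that $[\bb'_k]_j=0$ for all $j$, so that $\bb'_k\in U$.

{\it The case $K=1$.} Here rows 3 and 4 are constant, so $B_3^{(2)}=E_4^{(2)}$ and $B_4^{(2)}=E_3^{(2)}$. Since $\Delta_{33}=\Delta_{44}=0$, the residues of $G_{33}$ and $G_{44}$ at $w=1$ do not vary. This gives
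\[
(E_i^{(0)}\cdot m)(r\cdot E_i^{(2)})=0,\qquad i=3,4,
\]
and generically $r=0$. Then $\Omega$ merely generates phase rotations of $a$ and $(g,h)$. After subtracting these we have $\delta E=0$ and $\delta Y=\eta$.

For $K=1$, Eq.\ (\ref{amps}) shows that $g_{xx}$ determines $g_{yy}$, so $\eta^{(2)}=0$. Since $\eta(0)=0$, the half $\eta^{(0)}$ is $w$ times a constant vector. The two components of $Y^{(0)}$ are linearly independent polynomials, so $Y\cdot\eta=0$ forces $\eta=0$. Equation (\ref{phi}) and (I) now give $[\bb'_k]_j=0$.

{\it The case $K\ge2$.} The two components of $Y^{(0)}$ are generically coprime of degree $K$. Hence $\eta\mapsto Y\cdot\eta$ maps $(w\Pol_{K-1})^4$ onto $w\Pol_{2K-1}$, with a kernel of dimension $2K$. Allowing for the two parameters in $\eta(0)$,
\begin{equation}\label{dimT}
\dim\T\le2K+2 .
\end{equation}
Multiplying a nonzero element of this kernel by a power of $w$ gives an element of $\T$ with $\hat\eta\neq0$.

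One further relation comes from $w\to\infty$, where only $\bb_1$ and $\bb_2$ contribute to the leading terms of $G$. For any $\kappa$ orthogonal to $\hat\bb_1$ and $\hat\bb_2$,
\begin{equation}\label{inf}
(\kappa\cdot\hat\bb'_k)(\kappa\cdot\hat\beta)=\varphi_\infty(\eta)\equiv\hat\eta\cdot(\kappa_1\kappa_2\hat E_1-\kappa_3\kappa_4\hat E_2+\kappa_1\kappa_4\hat E_3+\kappa_2\kappa_3\hat E_4).
\end{equation}
Call such a $\kappa$ admissible if $\kappa\cdot\hat\beta^*\neq0$. Since $\hat B$ is invertible, almost all of them are admissible. If $\hat\eta\neq0$, the right side of Eq.\ (\ref{inf}) is a nonzero quadratic form in $\kappa$, because $\hat E$ is invertible. The plane in which $\kappa$ lies is generic, since it depends only on $b$. So there is an admissible $\kappa$ for which $\varphi_\infty$ does not vanish identically on $\T$.

The $\varphi_j$ and $\varphi_\infty$ are $4K-1$ linear forms on $\T$. For $K\ge2$ this number exceeds the bound (\ref{dimT}), so they obey a linear relation. The relation cannot involve $\varphi_\infty$ alone. Hence at least one zero $w_j$ has the following property:
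\begin{quote}
For some admissible $\kappa$, the form $\varphi_j$ is a combination of $\varphi_\infty$ and the $\varphi_l$ with $l\neq j$.
\end{quote}
For fixed $a,g,h$ this property defines a constructible subset of the irreducible variety (\ref{inc}). The subset has a point over every generic $b$, so it is dense. Its complement has lower dimension and has no point over a generic $b$. Generically, then, {\it every} zero has the property.

Given $j$, use (I) to choose $\beta\in\V_B$ with $[\beta]_l=\delta_{lj}$. Add a multiple of $\beta^*$ to make $\kappa\cdot\hat\beta=0$; this does not affect the $[\beta]_l$. By Eqs.\ (\ref{phi}) and (\ref{inf}), $\varphi_\infty$ and all $\varphi_l$ with $l\ne j$ vanish on the resulting $\eta$. So does $\varphi_j$, and thus $[\bb'_k]_j=0$.

{\it Elimination of $\beta^*$.} In both cases $\bb'_1$ and $\bb'_2$ lie in $U$. On the three-dimensional space of linear functionals $\mu$ on $U$, define
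\[
Q(\mu)=\mu(\bb'_1)^2+\mu(\bb'_2)^2-\mu(\bb_1)^2-\mu(\bb_2)^2 .
\]
The leading terms of (iii) show that $Q$ vanishes on the plane spanned by the functionals $\beta\mapsto\hat\beta_1,\hat\beta_3$. It also vanishes on the plane spanned by $\beta\mapsto\hat\beta_2,\hat\beta_4$. These planes are distinct because $\hat B$ is invertible. The value $G_{11}(1)$ involves only $\bb_1$ and $\bb_2$, so $Q$ vanishes on $\beta\mapsto\beta_1(1)$ as well.

This last functional lies in neither plane. Indeed, $\beta^*_1(1)=0$, while $\hat\beta^*_3$ and $\hat\beta^*_4$ are generically nonzero. On $\bb_1$ and $\bb_2$ each of the triples $(\hat\beta_1,\hat\beta_3,\beta_1(1))$ and $(\hat\beta_2,\hat\beta_4,\beta_1(1))$ takes arbitrary values. Each triple is therefore generically independent on $U$.

A nonzero quadratic form in three variables that vanishes on two distinct planes vanishes nowhere else. Hence $Q=0$, and $(\bb'_1,\bb'_2)$ differs from $(\bb_1,\bb_2)$ by an orthogonal $2\times2$ matrix. This is a trivial ambiguity, so we may set $b'=b$.
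\medskip

\noindent{\bf D. Separation of $J_z=0$ from $J_z=\pm2$}
\medskip

With $b$ known, (iii) determines $B_i^{(2)}\cdot B_j^{(2)}$ within each of its two blocks. By Eq.\ (\ref{fwd}) this gives $E_1^{(2)}\cdot E_j^{(2)}$ at $w=0$ for $j=1,3,4$.

For $x$, these are products of the rows $E_i(0)$ projected onto the last two coordinate axes. For $x'$, by Eq.\ (\ref{EO}), they are products of the same rows projected onto the last two columns of $O$. Both planes are orthogonal to $E_2(0)$. Let $\nu$ and $\nu'$ be unit vectors orthogonal to $E_2(0)$ and to the respective planes. Then at $w=0$
\[
(\nu'\cdot E_1)(\nu'\cdot E_j)=(\nu\cdot E_1)(\nu\cdot E_j),\qquad j=1,2,3,4,
\]
where both sides vanish for $j=2$. Generically $\nu\cdot E_1(0)\neq0$, and $E(0)$ is invertible, so $\nu'=\pm\nu$. The two planes coincide and $O$ is block diagonal. Using the trivial ambiguities of $a$ and $(g,h)$, we may set $E'=E$.

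It remains to find $h$ and $Y$. Consider the complex polynomials $F=h_{xy}/c$ and $H=h_{zy}/s$ in $\Pol_{K-1}$, and let a bar conjugate their coefficients. From (iii) we know $F\bar F$, $H\bar H$, and $F\bar H+\bar FH$. These determine the polynomial $F\bar H-\bar FH$ up to one sign. Equation (\ref{fwd}) gives $F(0)$ and $H(0)$ in terms of $E$, which generically fixes that sign.

Thus $F/H=F\bar H/(H\bar H)$ is known. Since $F$ and $H$ are generically coprime of degree $K-1$, they are known up to a common constant, and their values at $w=0$ fix it. The same argument determines $h_{yx}$ and $h_{yz}$. All of $G$ is now known, so (iv) gives the four products $Y\cdot E_i$ and hence $Y$. This completes the proof.

Two consequences are useful for fits. Because $I$ is polynomial in the direction cosines, its values on any open angular region suffice. Also, the generic solution set has dimension three, so the Jacobian of the data has rank $2(18K-1)-3=36K-5$. Once three phases are fixed, a fit at a generic point has no flat direction.
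\bigskip

\centerline{\bf IV. MOMENTS FOR $\gamma\gamma\to J/\psi\pi^+\pi^-$ NEAR THRESHOLD}
\bigskip

Close to threshold one may keep only orbital angular momenta $L\le1$. In this case the separation into classes is linear and has no exceptions. Use axes $1,2,3$, with 3 along the beam, and let $n$ be the $J/\psi$ direction, so that $n_3=\cos\Theta$. There are three S-wave amplitudes $\alpha_1,\alpha_2,\gamma$ and three P-wave amplitudes $p_1,p_2,p_3$:
\begin{align}
I={}&|\alpha_1u_3v_3+\alpha_2\,u_\perp\!\cdot v_\perp|^2+|\gamma|^2u_\perp^2v_\perp^2\nonumber\\
&+|p_1n_3(u\times v)_3+p_2(n\times u)_3v_3+p_3(n\times v)_3u_3|^2 .\label{SP}
\end{align}
The helicity-two and odd-parity cross sections are
\[
\sigma_{\pm2}=4|\gamma|^2,\qquad\sigma_-=\tfrac23\left(|p_1|^2+|p_2|^2+|p_3|^2\right).
\]

Let $\theta_\ell$ and $\theta_\pi$ be the polar angles of $\ell^+$ and $\pi^+$ with respect to the beam, each in its parent's rest frame. Let $\chi$ be the difference of their azimuths. For transversely polarized mesons ($\alpha_1=p_i=0$) the two helicities give
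\[
J_z=0:\ \sin^2\theta_\pi\,(1-\sin^2\theta_\ell\cos^2\chi),\qquad
J_z=\pm2:\ \sin^2\theta_\pi\,(1-\tfrac12\sin^2\theta_\ell).
\]
They are distinguishable, contrary to the expectation of Ref.\ \cite{R1}. For $J_z=0$, parity makes the two transverse spin configurations coherent, even though the decay products do not interfere.

Write $I=T_{ij,kl}u_iu_jv_kv_l$, with $T$ symmetric in each pair of indices. Averaging over the decay directions shows that the event weight $\Lambda_{ij}\Pi_{kl}$ projects out $T_{ij,kl}$, where
\[
\Lambda_{ij}=2\delta_{ij}-5\ell_i\ell_j,\qquad\Pi_{kl}=(5v_kv_l-\delta_{kl})/2 .
\]
Put $\Lambda_\perp=\Lambda_{11}+\Lambda_{22}$, $\Pi_\perp=\Pi_{11}+\Pi_{22}$, $S_\ell=\sin^2\theta_\ell$, and $S_\pi=\sin^2\theta_\pi$. Consider the weights
\begin{align*}
X_1&=\Lambda_\perp\Pi_\perp-\tfrac12(\Lambda_{11}-\Lambda_{22})(\Pi_{11}-\Pi_{22})-2\Lambda_{12}\Pi_{12}\\
&=\tfrac12(4-5S_\ell)(5S_\pi-2)+\tfrac{25}{4}S_\ell S_\pi\cos2\chi,\\
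X_2&=\Lambda_\perp\Pi_{33}+\Lambda_{33}\Pi_\perp\\
&=\tfrac12\left[(4-5S_\ell)(4-5S_\pi)+(5S_\ell-3)(5S_\pi-2)\right].
\end{align*}
Applied to Eq.\ (\ref{SP}), $X_1$ projects out $4|\gamma|^2+4|p_1|^2\cos^2\Theta$, and $X_2$ projects out $(|p_2|^2+|p_3|^2)\sin^2\Theta$. Averaging over $\cos\Theta$ then gives
\begin{align}
\sigma_{\pm2}&=\int d\sigma\ \tfrac34(3-5\cos^2\Theta)\,X_1,\label{m1}\\
\sigma_-&=\int d\sigma\left[X_2+\tfrac58(3\cos^2\Theta-1)\,X_1\right].\label{m2}
\end{align}
These hold for acceptance-corrected events with arbitrary S and P waves, including the $2^-$ waves left aside in Ref.\ \cite{R2}.

They cannot be extended to D waves. Let $(g_0,h_0)=(u_1v_1-u_2v_2,\ u_1v_2+u_2v_1)$, and compare two sets of amplitudes, both with $L\le2$ and $J\le4$:
\begin{align*}
{\rm A}:&\quad a=(1-c^2)\,u_\perp\!\cdot v_\perp,&& b=0,&&(g,h)=(1+c^2)(g_0,h_0);\\
{\rm B}:&\quad a=(1+c^2)\,u_\perp\!\cdot v_\perp,&& b=2c\,(u\times v)_3,&&(g,h)=(1-c^2)(g_0,h_0).
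\end{align*}
They give the same $I$, because $g_0^2+h_0^2=(u_\perp\!\cdot v_\perp)^2+(u\times v)_3^2$ and $(1+c^2)^2=(1-c^2)^2+4c^2$. Yet $\sigma_{\pm2}/\sigma$ is $7/8$ for A and $1/4$ for B, while $\sigma_-/\sigma$ is $0$ for A and $5/16$ for B. No moment can therefore give either cross section for all amplitudes with $L\le2$. The example also shows that the word ``generic'' cannot be removed from the theorem for $K\ge2$.

Finiteness of the expansion is needed as well. Rotating $a$ and $g$ into each other through an angle $\varepsilon\sin^4\Theta$ leaves $I$ unchanged. It preserves the symmetries and forward behavior of the amplitudes and generally changes $\sigma_{\pm2}$. The rotated amplitudes contain infinitely many waves.
\bigskip

\centerline{\bf V. CONCLUSIONS}
\bigskip

The untagged angular distribution in $\gamma\gamma\to V_1V_2$ generically fixes all partial waves with $J\le2K$, for every $K$, apart from three phases and three conjugations. For $J\le2$ it gives 31 real parameters of the 17 complex amplitudes. This extends the distinction between two spinless states \cite{R1}, and the later tests for single resonances, to overlapping states of any spin and either two-photon helicity. Near threshold, Eqs.\ (\ref{m1}) and (\ref{m2}) give the helicity-two and odd-parity rates without a fit.

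The theorem applies to $J/\psi\rho^0$, $J/\psi\,\omega$, $J/\psi\,\phi$, $\rho^0\phi$, and $\omega\phi$. It does not cover identical mesons, particle--antiparticle pairs, or models in which some waves below the cutoff are set exactly to zero, since those amplitudes are not generic. I have not estimated the sample sizes needed, nor revised the cross section estimate of Ref.\ \cite{R1}.

\begin{thebibliography}{99}
\bibitem{R1} J. L. Rosner, Phys.\ Rev.\ D {\bf 70}, 034028 (2004) [hep-ph/0404245].
\bibitem{R2} J. L. Rosner, Phys.\ Rev.\ D {\bf 70}, 094023 (2004) [hep-ph/0408334].
\bibitem{CNT} N.-P. Chang and C. A. Nelson, Phys.\ Rev.\ Lett.\ {\bf 40}, 1617 (1978); T. L. Trueman, Phys.\ Rev.\ D {\bf 18}, 3423 (1978).
\bibitem{Gao} Y. Gao {\it et al.}, arXiv:1001.3396; S. Bolognesi {\it et al.}, arXiv:1208.4018.
\bibitem{MAM} M. Mikhasenko, L. An, and R. McNulty, arXiv:2007.05501.
\bibitem{ARGUS} ARGUS Collaboration, H. Albrecht {\it et al.}, Z.\ Phys.\ C {\bf 50}, 1 (1991).
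\bibitem{Belle} Belle Collaboration, Z. Q. Liu {\it et al.}, arXiv:1202.5632.
\bibitem{BaBar} BaBar Collaboration, J. P. Lees {\it et al.}, arXiv:1207.2651.
\bibitem{ZXZ} Z.-Y. Zhou, Z. Xiao, and H.-Q. Zhou, arXiv:1501.00879.
\bibitem{KCT} W. M. Kloet, W.-T. Chiang, and F. Tabakin, nucl-th/9803042.
\bibitem{Barrelet} E. Barrelet, Nuovo Cim.\ A {\bf 8}, 331 (1972).
\bibitem{Smith} W. A. Smith {\it et al.}, arXiv:2306.17779.
\bibitem{Amb} ``Ambiguities in the partial-wave analysis of the photoproduction of pairs of pseudoscalar mesons,'' arXiv:2506.15128.
\bibitem{Azi} ``Azimuthal modulations in photon-induced processes,'' arXiv:2511.06855, and references therein.
\bibitem{Yang} C. N. Yang, Phys.\ Rev.\ {\bf 77}, 242 (1950).
\bibitem{JW} M. Jacob and G. C. Wick, Ann.\ Phys.\ (N.Y.) {\bf 7}, 404 (1959).
\bibitem{Connelly} R. Connelly, Discrete Comput.\ Geom.\ {\bf 33}, 549 (2005).
\bibitem{OT} G. Ottaviani and E. Teixeira Turatti, arXiv:2402.05189.
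\end{thebibliography}

\end{document}
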